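\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rque}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the quasineutral limit\\ for cold ions and massless electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han-Kwan showed that, for cold ions, the Vlasov-Poisson system with
Maxwell-Boltzmann electrons converges to the isothermal Euler system as the
Debye length vanishes. We give a shorter proof. The Vlasov equation is tested
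against a single function, for which the contribution of the electrons is an
exact divergence. The argument applies to weak solutions of finite energy, needs
neither higher moments nor compactness, and gives the optimal rate for the
relative entropy. It also yields the Shallow Water limit and, without
correctors, the combined quasineutral and strong magnetic field limit.
\end{abstract}

\section{Introduction}

\subsection{Physical motivation}

On the time scale of the ions of a plasma, the much lighter electrons may be
regarded as being in thermal equilibrium. Their density is then a function of
the electric potential. Ion and electron densities differ appreciably only over
distances comparable to the Debye length, which is usually tiny. Letting it tend
to zero is called the quasineutral limit. When the ions are cold, meaning that
their velocities concentrate at one value at each point, the limit is a
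compressible fluid whose pressure is supplied by the electrons.

\subsection{The quasineutral limit with massless electrons}

Let $\e\in(0,1]$ be the square of the scaled Debye length, and write
$\nabla=\nabla_x$. The ion distribution $f_\e(t,x,v)\ge0$, of total mass one, and
the potential $V_\e(t,x)$ solve
\begin{equation}\label{VP}
\left\{
\begin{array}{l}
\cL f_\e=0,\qquad \cL:=\partial_t+v\cdot\nabla-\nabla V_\e\cdot\nabla_v,\\[1mm]
-\e\Delta V_\e=\rho_\e-m_\e,\qquad \rho_\e:=\int f_\e\,dv .
\end{array}\right.
\end{equation}
We set $J_\e=\int vf_\e\,dv$ and $u_\e=J_\e/\rho_\e$ (with $u_\e=0$ where
$\rho_\e=0$). Following \cite{HK}, we consider three laws for the electron
density $m_\e$:
\begin{itemize}
\item \textbf{System (S)}: $m_\e=de^{V_\e}$, with $x,v\in\R^3$;
\item \textbf{System (S')}: $m_\e=de^{V_\e}/\int de^{V_\e}dx$, with $x,v\in\R^3$;
\item \textbf{System (L)}: $m_\e=1+V_\e$, with $x\in\T^n$, $v\in\R^n$, $n\le3$.
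\end{itemize}
Here $d=e^{-H}\in L^1\cap L^\infty(\R^3)$, and the confining potential $H$
satisfies $\nabla H\in W^{k,\infty}$ for all $k$.

\subsubsection{The limit system}

For (S) and (S') the limit is the isothermal Euler system
\[
\partial_t\rho+\dive(\rho u)=0,\qquad
\partial_tu+u\cdot\nabla u=-\frac{\nabla\rho}{\rho}-\nabla H .
\]
Put $\phi=\log(\rho/d)$ and, for any vector field $\xi$,
\[
\xi^*:=\xi\cdot\nabla H-\dive\xi .
\]
The system then takes the form
\begin{equation}\label{euler}
\partial_t\phi+u\cdot\nabla\phi=u^*,\qquad
\partial_tu+u\cdot\nabla u=-\nabla\phi .
\end{equation}

\subsubsection{Earlier work}

Brenier \cite{Br} used a modulated energy to derive incompressible Euler from the
Vlasov-Poisson system for cold electrons, and Masmoudi \cite{Mas} treated
ill-prepared data. The convergence of (S) to \eqref{euler} is the main theorem of
Han-Kwan \cite[Theorem 3.1]{HK}; our references are to the numbering of the
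arXiv version. His relative entropy was taken up in one dimension by Han-Kwan and
Iacobelli \cite{HKI}, and for a Schr\"odinger analogue of (S) by Ben-Porat, Chen
and Yuan \cite{BCY}. A related functional is used by Choi, Koo and Song
\cite{CKS} in a collisional limit. For warm ions we refer to \cite{HKR} and to
the survey \cite{GPI}. We know of no proof of Han-Kwan's theorem that is simpler
than the original one, so we compare with that.

The proof in \cite{HK} first obtains local conservation laws from the
Lions-Perthame propagation of moments \cite{LP}. It then differentiates the
modulating terms of the relative entropy, which brings in $\partial_tm_\e$ and
$\partial_t\Delta V_\e$. The resulting terms are regrouped around an
``acceleration operator'', and the time derivative of the field is removed by an
integration by parts. Finally, the limit is identified by weak compactness and
the lower semicontinuity of a convex functional of measures.

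\subsubsection{Principle of the proof: one test function}

We keep Han-Kwan's functional and Gronwall's lemma, but use none of these
steps. Up to a constant and a small term, the relative entropy is the energy plus
$\int f_\e\Theta\,dvdx$, where
\begin{equation}\label{theta}
\Theta:=\tfrac12|u|^2-u\cdot v-\phi .
\end{equation}
The two equations \eqref{euler} give the pointwise identity
\[
\cL\Theta=-(v-u)\cdot\big((v-u)\cdot\nabla u\big)+\frac{\dive(m_\e u)}{m_\e}.
\]
The first term is quadratic in $v-u$. The second is to be integrated against
$\rho_\e=m_\e-\e\Delta V_\e$. Against $m_\e$ it gives zero, and what remains
carries a factor $\e$. This is the whole mechanism. The error in the relative
entropy comes out as $O(\e)$, where \cite{HK,BCY} have $O(\sqrt\e)$.

The tools are classical. Combining an energy inequality with the weak formulation
tested against the entropy variables of the smooth solution, as in
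\eqref{theta}, goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}. The
estimate of the electric stress is the one used in \cite{Br,HK}. The
integrability of $\rho_\e\nabla V_\e$ at finite energy is well known (see for
instance \cite{CKS}), and weak convergence is read off directly from the relative
entropy in \cite{HKI}. Our contribution is the reduction to the identity above,
and its use in the magnetic case.

\subsection{The quasineutral limit with a strong magnetic field}

In a constant magnetic field of size $1/\e$, the velocity rotates rapidly. The
proof of \cite[Theorem 5.1]{HK}, in the line of Schochet \cite{Sch} and of Golse
and Saint-Raymond \cite{GSR}, builds a corrector truncated in frequency and
estimates the errors in several Sobolev norms. With the test function
\eqref{theta}, the only new error is a fast phase multiplied by a slowly varying
moment of $f_\e$. One integration by parts in time shows that it is small, so no
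corrector is needed. Averaging in the rotating velocity variable is standard
\cite{FS}, and a related integration by parts in a modulated energy estimate
appears in \cite{BV}.

\subsection{Outline of the paper}

Section \ref{sec2} defines weak solutions and justifies the integrations by
parts. Section \ref{sec3} proves the main theorem. Systems (S') and (L) are
treated in Section \ref{sec4}, and the magnetic field in Section \ref{sec5}.

\section{Global weak solutions and integration by parts}\label{sec2}

\subsection{Solutions of finite energy}

In this section we consider (S) or (S') with $\e$ fixed. Integrals are taken over
all the space and velocity variables that occur in them, and $\|\cdot\|_p$ is the
$L^p_x$ norm. The energy is
\[
\cF_\e=\frac12\int f_\e|v|^2+\frac\e2\int|\nabla V_\e|^2
+\int m_\e\Big(\log\frac{m_\e}{d}-1\Big).
\]

\begin{defi}\label{def}
A \emph{weak solution} is a distributional solution of \eqref{VP} such that
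$f_\e\ge0$ is bounded in $L^1\cap L^\infty(\R^6)$ and weakly-$*$ continuous in
time, $\int f_\e(0)=1$, and, for all $t\ge0$,
\[
V_\e(t)\in L^6,\qquad m_\e(t)\le C_\e d,\qquad \cF_\e(t)\le\cF_\e(0)<\infty .
\]
No bound is required to be uniform in $\e$.
\end{defi}

The solutions considered in \cite{HK}, which come from the work of Bouchut
\cite{Bou}, belong to this class. Indeed, their potential is bounded from above
and bounded in $L^6$; for (S'), Jensen's inequality then bounds $\int de^{V_\e}$
from below. Our results apply to every weak solution, so the existence theory
plays no role in the proofs. If the conditions are only known at $t=0$ and for
almost every $t$, suprema in time are to be read as essential suprema.

Since $y(\log y-1)\ge-1$, we have
\begin{equation}\label{energy}
\frac12\int f_\e|v|^2+\frac\e2\int|\nabla V_\e|^2\le\cF_\e(0)+\|d\|_1 .
\end{equation}
Optimizing $\rho_\e\le Cr^3\|f_\e\|_{L^\infty}+r^{-2}\int f_\e|v|^2dv$ in $r$
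gives $\rho_\e\in L^{5/3}$, so $\rho_\e$ and $m_\e$ lie in $L^{3/2}$. By the
Hardy-Littlewood-Sobolev inequality, convolution with $|x|^{-2}$ maps
$L^{3/2}(\R^3)$ into $L^3(\R^3)$. Thus the Coulomb field of
$(\rho_\e-m_\e)/\e$ lies in $L^3$. It equals $-\nabla V_\e$, because the
difference is harmonic and belongs to $L^2+L^3$. Hence, with bounds independent
of $t$,
\begin{equation}\label{integ}
\rho_\e,\ m_\e\in L^1\cap L^{3/2},\qquad \nabla V_\e\in L^2\cap L^3 .
\end{equation}

\subsection{Testing the Vlasov and Poisson equations}

We write $C^1_b$ for the bounded $C^1$ functions with bounded derivatives.

\begin{lem}\label{lemV}
If $\Psi=a+b\cdot v$ with $a,b\in C^1_b([0,T]\times\R^3)$, then for $t\le T$
\[
\Big[\int f_\e\Psi\Big]_0^t=\int_0^t\!\!\int f_\e\,\cL\Psi .
\]
In particular $\int\rho_\e(t)=1$.
\end{lem}

\begin{proof}
The formula holds for $\Psi\chi(x/k)\chi(v/k)$, where $\chi$ is a smooth cutoff
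equal to $1$ near $0$. This function and its image under $\cL$ are bounded by
$C(1+|v|^2+|\nabla V_\e|)$, uniformly in $k\ge1$. By \eqref{energy} and
\eqref{integ}, dominated convergence applies as $k\to\infty$.
\end{proof}

\begin{lem}\label{lemP}
For $g\in H^1(\R^3)$ and $\xi\in W^{1,\infty}(\R^3;\R^3)$,
\begin{align}
\int(\rho_\e-m_\e)\,g&=\e\int\nabla V_\e\cdot\nabla g,\label{P1}\\
\Big|\int(\rho_\e-m_\e)\,\xi\cdot\nabla V_\e\Big|
&\le C\e\|\nabla\xi\|_\infty\|\nabla V_\e\|_2^2,\label{P2}\\
\int m_\e\,(\xi\cdot\nabla V_\e-\xi^*)&=0,\label{P3}
\end{align}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Identity \eqref{P1} is the Poisson equation, extended by density to
$g\in H^1\subset L^3$. Next,
\[
-\int\Delta V\,\xi\cdot\nabla V
=\int\nabla V\cdot(\nabla V\cdot\nabla\xi)-\frac12\int|\nabla V|^2\dive\xi
\]
holds when $V$ is a mollification of $V_\e$. By \eqref{integ} it passes to the
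limit, which gives \eqref{P2}. Finally,
$\nabla m_\e=m_\e\nabla(V_\e-H)\in L^1$, so the integrand in \eqref{P3} is the
divergence of the $W^{1,1}$ field $m_\e\xi$.
\end{proof}

\section{From (S) to the isothermal Euler system}\label{sec3}

Let $s>5/2$ and $\phi_0=\log(\rho_0/d),\ u_0\in H^s(\R^3)$. The system
\eqref{euler} is symmetric hyperbolic, so it has a unique solution
\begin{equation}\label{reg}
\phi,\,u\in C^0([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})
\end{equation}
for some $T^*>0$ \cite{Maj}. Fix $T<T^*$. On $[0,T]$ the functions $\phi,u$ are
in $C^1_b$, the functions $\phi,u^*$ are bounded in $H^1$, and $\rho=de^\phi$ has
finite, constant mass. Han-Kwan's relative entropy is
\begin{equation}\label{H}
\cH_\e=\frac12\int f_\e|v-u|^2+\frac\e2\int|\nabla V_\e|^2
+\int\Big(m_\e\log\frac{m_\e}\rho-m_\e+\rho\Big).
\end{equation}
The last integrand is at least $(\sqrt{m_\e}-\sqrt\rho)^2$, as one sees from
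$\log y\le y-1$ with $y=\sqrt{\rho/m_\e}$. The data are \emph{well prepared} if
the three terms of \eqref{H} tend to zero at $t=0$, that is, if
$\cH_\e(0)\to0$.\footnote{In the statements of Theorems 3.1 and 4.1 of the arXiv
version of \cite{HK}, the logarithmic term is misprinted with a minus sign. The
hypothesis used in the proof there is $\cH_\e(0)\to0$.}

\begin{thm}[System (S)]\label{thmS}
There is a constant $C$, depending only on $T$, $H$ and $(\phi,u)$, such that
every weak solution of \textup{(S)} satisfies
\begin{equation}\label{rate}
\sup_{[0,T]}\cH_\e\le C\big(\cH_\e(0)+\e\big).
\end{equation}
If $\cH_\e(0)\to0$, then, uniformly on $[0,T]$,
\[
\int\rho_\e|u_\e-u|^2\to0,\qquad \|\sqrt{m_\e}-\sqrt\rho\|_2\to0,
\]
and $\rho_\e\rightharpoonup\rho$, $J_\e\rightharpoonup\rho u$ weakly-$*$ in the
sense of measures.
\end{thm}

\begin{proof}
By \eqref{P1} and Young's inequality,
\begin{equation}\label{small}
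\Big|\int(\rho_\e-m_\e)\,g\Big|\le\tfrac12\cH_\e+\e\|\nabla g\|_2^2,
\qquad g\in H^1 .
\end{equation}

\textbf{Step 1: the test function.} Let $\Theta=\frac12|u|^2-u\cdot v-\phi$.
Expanding $|v-u|^2$ and writing $\log\rho=\log d+\phi$ in \eqref{H}, we get
\begin{equation}\label{split}
\cH_\e=\cF_\e+\int\rho+\int f_\e\Theta+\int(\rho_\e-m_\e)\,\phi .
\end{equation}
By \eqref{euler}, we have
$\partial_tu+v\cdot\nabla u=(v-u)\cdot\nabla u-\nabla\phi$ and
$\partial_t\phi+v\cdot\nabla\phi=(v-u)\cdot\nabla\phi+u^*$. Therefore
\begin{align}
\cL\Theta&=(u-v)\cdot(\partial_tu+v\cdot\nabla u)
-(\partial_t\phi+v\cdot\nabla\phi)+u\cdot\nabla V_\e\notag\\
&=-(v-u)\cdot\big((v-u)\cdot\nabla u\big)+u\cdot\nabla V_\e-u^* .\label{key}
\end{align}

\textbf{Step 2: the stability estimate.} Integrate \eqref{key} against $f_\e$.
By \eqref{P3} we may replace $\rho_\e$ with $\rho_\e-m_\e$ in the last two terms.
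Then \eqref{P2} and \eqref{small} give
\[
\int f_\e\,\cL\Theta\le C\cH_\e+\int(\rho_\e-m_\e)(u\cdot\nabla V_\e-u^*)
\le C(\cH_\e+\e).
\]
Now compare \eqref{split} at times $t$ and $0$. We have
$\cF_\e(t)\le\cF_\e(0)$, and $\int\rho$ is constant. Lemma \ref{lemV} applies to
the third term and \eqref{small} to the fourth, so
\[
\tfrac12\cH_\e(t)\le\tfrac32\cH_\e(0)+C\e+C\int_0^t\cH_\e .
\]
For fixed $\e$, the function $\cH_\e$ is bounded on $[0,T]$ by \eqref{split} and
\eqref{energy}. Gronwall's lemma gives \eqref{rate}.

\textbf{Step 3: convergence.} The Cauchy-Schwarz inequality and the lower bound
on the entropy give
\[
\|J_\e-\rho_\e u\|_1^2\le\int\rho_\e|u_\e-u|^2\le2\cH_\e,\qquad
\|\sqrt{m_\e}-\sqrt\rho\|_2^2\le\cH_\e .
\]
In particular $m_\e\to\rho$ in $L^1$. With \eqref{small}, this shows that
$\int(\rho_\e-\rho)g\to0$, uniformly for $t\le T$ and for $g$ in bounded subsets
of $H^1\cap L^\infty$. Taking $g=\psi$ and $g=\psi u$ with
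$\psi\in C_c^\infty$, we obtain $\int(\rho_\e-\rho)\psi\to0$ and
$\int(J_\e-\rho u)\psi\to0$. Since $\rho_\e$ and $J_\e$ are bounded in $L^1$,
this extends to all continuous $\psi$ vanishing at infinity.
\end{proof}

\begin{rque}[Hypotheses and rate]
Theorem \ref{thmS} contains \cite[Theorem 3.1]{HK}. The moment of order greater
than $3$ and the uniform bounds on the data assumed there are not needed. The
order $\e$ in \eqref{rate} is optimal at every time $t$ such that $\rho(t)\ne d$.
Indeed, if $\cH_\e(t)=o(\e)$ along a sequence, then $\nabla V_\e(t)\to0$ in
$L^2$, so $V_\e(t)\to0$ in $L^6$. Since $de^{V_\e(t)}\to\rho(t)$ in $L^1$, this
forces $\rho(t)=d$.
\end{rque}

\section{Other quasineutral limits}\label{sec4}

\subsection{From (S') to the isothermal Euler system}

\begin{thm}[System (S')]
Theorem \ref{thmS} holds for \textup{(S')}, with
$m_\e=de^{V_\e}/\int de^{V_\e}$.
\end{thm}

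\begin{proof}
The proof of Theorem \ref{thmS} uses only the results of Section \ref{sec2},
which were proved for both systems.
\end{proof}

\subsection{From (L) to the Shallow Water system}

Weak solutions of (L) are defined as before. We now require $V_\e\in H^1(\T^n)$
in place of the conditions on $V_\e$ and $m_\e$, and the last term of $\cF_\e$
becomes $\frac12\int V_\e^2$. Here $\rho_\e\in L^{1+2/n}\subset L^{3/2}$, so
$V_\e\in W^{2,3/2}\subset W^{1,3}$. Thus \eqref{integ}, Lemma \ref{lemV},
\eqref{P1} and \eqref{P2} remain true.

\begin{thm}[System (L)]
Let $s>\frac n2+1$ and $s\ge2$. Let
$\rho,u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-1})$ solve
\[
\partial_t\rho+\dive(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=-\nabla\rho
\]
on $\T^n$. Then \eqref{rate} holds for every weak solution of \textup{(L)}, with
\[
\cH_\e=\frac12\int f_\e|v-u|^2+\frac\e2\int|\nabla V_\e|^2
+\frac12\int(m_\e-\rho)^2 .
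\]
If $\cH_\e(0)\to0$, then, uniformly on $[0,T]$, we have $V_\e\to\rho-1$ and
$\sqrt\e\nabla V_\e\to0$ in $L^2$, $\int\rho_\e|u_\e-u|^2\to0$, and
$\rho_\e\rightharpoonup\rho$, $J_\e\rightharpoonup\rho u$.
\end{thm}

\begin{proof}
Take $\phi=\rho-1$ in $\Theta$. Then \eqref{split} holds with
$\frac12\int(\rho^2-1)$ in place of $\int\rho$, and \eqref{key} holds with
$-\rho\dive u$, which is bounded in $H^1$, in place of $u^*$. The role of
\eqref{P3} and of the conservation of $\int\rho$ is played by
\begin{align*}
\int m_\e(u\cdot\nabla V_\e+\rho\dive u)+\frac{d}{dt}\,\frac12\int\rho^2
&=\int\Big(-\frac{m_\e^2}2+m_\e\rho-\frac{\rho^2}2\Big)\dive u\\
&=-\frac12\int(m_\e-\rho)^2\dive u\le C\cH_\e .
\end{align*}
The rest of Step 2 is unchanged. In Step 3, $m_\e\to\rho$ in $L^2$, hence in
$L^1$.
\end{proof}

\section{The quasineutral limit in a large magnetic field}\label{sec5}

Let $(e_1,e_2,e_\parallel)$ be the canonical basis. For $X\in\R^3$, write
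$X_\perp=(X_1,X_2,0)$ and $X^\perp=X\wedge e_\parallel$. Given $\alpha>0$,
consider
\begin{equation}\label{VPB}
\left\{
\begin{array}{l}
\cL_\e f_\e=0,\qquad \cL_\e:=\cL+\e^{-1}v^\perp\cdot\nabla_v,\\[1mm]
-\e^{2\alpha}\Delta V_\e=\rho_\e-m_\e,\qquad m_\e=de^{V_\e}/\int de^{V_\e}.
\end{array}\right.
\end{equation}
The coefficient $\e$ of the Laplacian is replaced by $\e^{2\alpha}$ in $\cF_\e$,
in $\cH_\e$ and throughout Section \ref{sec2}. That section then holds with
$\cL_\e$ in place of $\cL$: for fixed $\e$, the magnetic term only adds $O(|v|)$
to the bound in the proof of Lemma \ref{lemV}.

\subsection{The rotating frame}

The solution of $\dot v=v^\perp/\e$, $v(0)=X$, is the rotation
\[
R_tX=X_\parallel e_\parallel+\cos(t/\e)X_\perp+\sin(t/\e)X^\perp .
\]
Set $\eta=R_t^{-1}v$. Then $(\partial_t+\e^{-1}v^\perp\cdot\nabla_v)\eta=0$.
Hence, for $q=a(t,x)+b(t,x)\cdot\eta$,
\begin{equation}\label{Lq}
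\cL_\e q=(\partial_t+v\cdot\nabla)a+\eta\cdot(\partial_t+v\cdot\nabla)b
-R_tb\cdot\nabla V_\e ,
\end{equation}
and no factor $1/\e$ is left. The limit system is
\[
\partial_t\rho+\partial_\parallel(\rho w_\parallel)=0,\qquad
\partial_tw+w_\parallel\partial_\parallel w
=-\Big(\frac{\partial_\parallel\rho}\rho+\partial_\parallel H\Big)e_\parallel .
\]
With $\phi=\log(\rho/d)$, it reads
\begin{equation}\label{eulerB}
\partial_t\phi+w_\parallel\partial_\parallel\phi=(w_\parallel e_\parallel)^*,
\qquad
\partial_tw+w_\parallel\partial_\parallel w=-(\partial_\parallel\phi)\,e_\parallel .
\end{equation}
This system is again symmetric hyperbolic. Let $(\phi,w)$ be a solution with the
regularity \eqref{reg}, where $s>5/2$, and fix $T<T^*$. Define $\cH_\e$ by
\eqref{H} with $u:=R_tw$.

\subsection{Convergence}

\begin{thm}\label{thmB}
Let $f_\e$ be weak solutions of \eqref{VPB} with $\cH_\e(0)\to0$. Then, uniformly
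on $[0,T]$,
\[
\cH_\e\to0,\qquad \int\rho_\e|u_\e-R_tw|^2\to0,\qquad
\|\sqrt{m_\e}-\sqrt\rho\|_2\to0,\qquad \rho_\e\rightharpoonup\rho .
\]
Moreover $J_\e\rightharpoonup\rho w_\parallel e_\parallel$ weakly-$*$ as measures
on $[0,T]\times\R^3$.
\end{thm}

\begin{proof}
We use the same test function,
$\Theta=\frac12|u|^2-u\cdot v-\phi=\frac12|w|^2-w\cdot\eta-\phi$. Formulas
\eqref{small} (with $\e^{2\alpha}$) and \eqref{split} still hold. The bound on
$\cH_\e(0)$ controls $\int f_\e(0)|v|^2$, and then $\cF_\e(0)$ through
\eqref{split}. So the bound \eqref{energy} is uniform in $\e$.

\textbf{Step 1: the additional term.} By \eqref{Lq},
\[
\cL_\e\Theta=(w-\eta)\cdot(\partial_tw+v\cdot\nabla w)
-(\partial_t\phi+v\cdot\nabla\phi)+u\cdot\nabla V_\e .
\]
Since $u_\parallel=w_\parallel$, the equations \eqref{eulerB} give
\begin{align*}
\partial_tw+v\cdot\nabla w
&=(v-u)\cdot\nabla w+u_\perp\cdot\nabla w-(\partial_\parallel\phi)e_\parallel,\\
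\partial_t\phi+v\cdot\nabla\phi
&=(v_\parallel-w_\parallel)\partial_\parallel\phi+v_\perp\cdot\nabla\phi
+u^*-(u_\perp)^* .
\end{align*}
Hence $\cL_\e\Theta$ is the right-hand side of \eqref{key} plus
\[
r_\e=(w-\eta)\cdot(u_\perp\cdot\nabla w)-v_\perp\cdot\nabla\phi+(u_\perp)^* .
\]
The norms $\|\nabla u\|_\infty$ and $\|u^*\|_{H^1}$ are bounded uniformly in
$\e$. Step 2 of the proof of Theorem \ref{thmS} therefore yields
\begin{equation}\label{rateB}
\sup_{[0,T]}\cH_\e\le C\big(\cH_\e(0)+\e^{2\alpha}+\delta_\e\big),\qquad
\delta_\e:=\sup_{t\le T}\Big|\int_0^t\!\!\int f_\e r_\e\Big| .
\end{equation}

\textbf{Step 2: this term oscillates.} Insert
$u_\perp=\cos(t/\e)w_\perp+\sin(t/\e)w^\perp$ and
$v_\perp=\cos(t/\e)\eta_\perp+\sin(t/\e)\eta^\perp$ in $r_\e$. We get
\[
r_\e=\cos(t/\e)\,q_1+\sin(t/\e)\,q_2 ,
\]
where each $q_j$ has the form $a+b\cdot\eta$, with $a,b\in C^0([0,T];H^{s-1})$
independent of $\e$. In particular $a$ and $b$ are bounded and uniformly
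continuous.

For any $q=a+b\cdot\eta$, set $M(t)=\int f_\e q$. By \eqref{energy},
$|M|\le C\|(a,b)\|_{L^\infty}$. If $a,b\in C^1_b$, then also
$|M'|\le C\|(a,b)\|_{C^1_b}$. Indeed, $M'=\int f_\e\cL_\e q$ by Lemma
\ref{lemV}. The first two terms of \eqref{Lq} are controlled by \eqref{energy}.
For the third, \eqref{P2} and \eqref{P3} give
\[
\Big|\int\rho_\e\,R_tb\cdot\nabla V_\e\Big|
\le\int m_\e\,|(R_tb)^*|+C\e^{2\alpha}\|\nabla b\|_\infty\|\nabla V_\e\|_2^2
\le C\|b\|_{C^1_b}.
\]
For any $\tilde a,\tilde b\in C^1_b$, split $(a,b)$ as
$(a-\tilde a,b-\tilde b)+(\tilde a,\tilde b)$ and integrate the second part by
parts in time. This gives
\begin{equation}\label{RL}
\sup_{t\le T}\Big|\int_0^te^{i\tau/\e}M(\tau)\,d\tau\Big|
\le C\|(a-\tilde a,b-\tilde b)\|_{L^\infty}+C\e\|(\tilde a,\tilde b)\|_{C^1_b}.
\end{equation}
The coefficients of $q_1$ and $q_2$ are uniform limits of $C^1_b$ functions.
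Hence $\delta_\e\to0$, and $\sup_{[0,T]}\cH_\e\to0$ by \eqref{rateB}.

\textbf{Step 3: convergence.} Step 3 of the proof of Theorem \ref{thmS} gives the
stated uniform convergences, together with $J_\e-\rho R_tw\rightharpoonup0$. By
the Riemann-Lebesgue lemma,
$\rho R_tw\rightharpoonup\rho w_\parallel e_\parallel$ on $[0,T]\times\R^3$.
\end{proof}

\begin{rque}[The formulation with a corrector]
In \cite[Theorem 5.1]{HK}, the relative entropy is taken with respect to
$(\phi+\e z_\e^\rho,\ R_t(w+\e z_\e^w))$, for an explicit corrector $z_\e$. The
Fourier transform of $z_\e$ is dominated by a finite sum of terms $|\hat g|$ and
$|\hat g|*|\hat h|$, with $g,h$ bounded in $H^{s-1}$. As $H^{s-1}$ is an algebra,
$z_\e$ is bounded in $H^{s-1}\subset L^\infty$. Changing $(\phi,u)$ by $O(\e)$ in
$L^\infty$ changes \eqref{H} by $O(\e)$, because $\int f_\e(1+|v|)$, $\int m_\e$
and $\int\rho$ are bounded. At $t=0$, the first of these bounds follows from a
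bound on either functional. So the two functionals vanish in the limit together,
both initially and uniformly on $[0,T]$, and Theorem \ref{thmB} contains that
statement.
\end{rque}

\begin{rque}[Rate in the magnetic case]
Let $0<\gamma\le1$ with $\gamma<s-5/2$. By \eqref{reg}, interpolation and Sobolev
embedding, the coefficients of $q_1$ and $q_2$ are $\gamma$-H\"older in $(t,x)$.
Taking for $(\tilde a,\tilde b)$ in \eqref{RL} their mollifications at scale $\e$
gives $\delta_\e\le C\e^\gamma$. Hence
\[
\sup_{[0,T]}\cH_\e\le C\big(\cH_\e(0)+\e^{\min(2\alpha,\gamma)}\big),
\]
which is the rate of \cite{HK} with $2\alpha$ in place of $\alpha$.
\end{rque}

\end{document}
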